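\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GK}{GKdim}

\title{Algebras of $I$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A graded algebra $A$ is of \emph{$I$-type} if it has a homogeneous basis
$v(a)$, $a\in\NN^n$, such that $A_1v(a)$ is spanned by
$v(a+e_1),\dots,v(a+e_n)$. Gateva-Ivanova and Van den Bergh proved that $A$ is
a noetherian, Auslander regular, Cohen-Macaulay domain when this basis comes
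from a semigroup.

We drop the semigroup. We prove that every algebra of $I$-type is
Artin-Schelter regular. All the other conclusions hold as soon as the basis is
produced by an algebraic recursion, which is automatic if the point variety of
$A$ has no trisecant line. The method also gives Macaulay's theorem for
Sklyanin algebras in any number of variables, at points of infinite order.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $k$ is a field and $A=\bigoplus_{d\ge0}A_d$ is a graded
$k$-algebra with $A_0=k$. We put $V=A_1$. The standard basis of $\NN^n$ is
$e_1,\dots,e_n$, and we write $|a|=\sum a_i$, $e_J=\sum_{j\in J}e_j$ and
$\one=(1,\dots,1)$.

We use the following notion, which goes back to Tate and Van den Bergh
\cite{TVdB}. An \emph{$I$-structure} on $A$ is a basis $(v(a))_{a\in\NN^n}$
with $v(0)=1$, $v(a)\in A_{|a|}$ and
\begin{equation}\label{itype}
Vv(a)=kv(a+e_1)+\dots+kv(a+e_n)
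\end{equation}
for all $a$. If there is one, $A$ is of \emph{$I$-type}. As $\dim V=n$, there
is then for each $a$ a unique basis $x_{a,1},\dots,x_{a,n}$ of $V$ with
$x_{a,i}v(a)=v(a+e_i)$. If $p_{a,1},\dots,p_{a,n}$ is the dual basis, then
\begin{equation}\label{action}
xv(a)=\sum_i p_{a,i}(x)\,v(a+e_i)\qquad(x\in V).
\end{equation}
An algebra of $I$-type is Koszul of finite global dimension
\cite[Cor.~3.6]{TVdB}.

Much more is known for two kinds of examples. The first consists of the
Sklyanin algebras and their relatives in \cite{TVdB}. The second consists of
the twisted semigroup algebras $k_cS$, where $S$ is a semigroup of $I$-type.
Gateva-Ivanova and Van den Bergh \cite{GV} identified these semigroups with the
finite involutive non-degenerate solutions of the Yang-Baxter equation. They
proved that $k_cS$ is a noetherian Cohen-Macaulay domain which satisfies the
Auslander condition, and that $kS$ is finite over its centre
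\cite[Thm 1.4, Cor.~1.5]{GV}. In both cases the proof specializes to a finite
field, where the algebra is PI, and then applies \cite{SZ}.

The later work on this theorem that we know of stays with binomial relations.
There is a converse for square-free relations \cite{GI}. The noetherian
property has been extended to non-involutive solutions \cite{JKV,CJKV}. Centres
and cocycle twists are studied in \cite{Cr,Bh}. In this paper the relations are
arbitrary.

\begin{example}
Let $\dim V=n$. Take pairs $s_i,t_i\in V^*$, $1\le i\le n$, such that any
choice of one form from each pair is a basis. Let $V$ act by \eqref{action} on
a vector space with basis $(v(a))_a$, where $p_{a,i}$ is
$(-1)^{a_1+\dots+a_{i-1}}$ times $s_i$ or $t_i$, according as $a_i$ is even or
odd. Then $x^2=\sum_i s_i(x)t_i(x)Z_i$, where the operators
$Z_i:v(a)\mapsto v(a+2e_i)$ commute with $V$. So the algebra $A$ generated by
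$V$ has Hilbert series at most $(1+t)^n/(1-t^2)^n$, and the surjection
$f\mapsto fv(0)$ is bijective. Thus this graded Clifford algebra is of
$I$-type.
\end{example}

Our first result needs no further hypothesis.

\begin{theorem}\label{thA}
Let $A$ be an algebra of $I$-type with $\dim V=n$.
\begin{enumerate}
\item $A$ is Artin-Schelter regular of dimension $n$. In particular
$\Ext^i_A(k,A)=0$ for $i\ne n$, and $\dim\Ext^n_A(k,A)=1$.
\item There is a field extension $K/k$, with $K=k$ if $k$ is finite, such that
the opposite algebra of $A\otimes K$ is of $I$-type.
\end{enumerate}
\end{theorem}

Part (1) does not follow formally from \cite[Cor.~3.6]{TVdB}. There are
noetherian Koszul algebras of global dimension $4$ with Hilbert series
$(1-t)^{-4}$ that are not Artin-Schelter regular \cite{RS}. Part (2) is a linear
version of the left-right symmetry proved for semigroups in \cite{JO,Ru}.

For a semigroup, the Yang-Baxter map computes the basis $(x_{a+e_i,j})_j$ from
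the basis $(x_{a,j})_j$. It turns out that only the existence of such a rule
matters. Fix a basis of $V$, and let $q_{a,i}$ be the multiple of $p_{a,i}$
whose first non-zero coordinate is $1$. We call $v$ \emph{recursive} if there
are points $y_a\in k^m$ and constructible sets
$\Phi_1,\dots,\Phi_n\subset\mathbb A^m\times\mathbb A^m$, defined over $k$,
such that
\begin{itemize}
\item[(a)] the first $n^2$ coordinates of $y_a$ are those of
$q_{a,1},\dots,q_{a,n}$;
\item[(b)] $(y_a,y_{a+e_i})\in\Phi_i$ for all $a$ and $i$;
\item[(c)] the first projection is injective on each $\Phi_i(\bar k)$.
\end{itemize}
For instance, $y_{a+e_i}$ may be any piecewise rational function of $y_a$. The
recursion need not preserve a polarization, nor become periodic after reduction
to a finite field.

\begin{theorem}\label{thB}
Let $A$ be an algebra with a recursive $I$-structure.
\begin{enumerate}
\item $A$ is left and right noetherian.
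\item The Auslander condition holds for $A$.
\item $A$ is Cohen-Macaulay for Gelfand-Kirillov dimension.
\item $A$ is a domain.
\item If, for some $N\ge1$, the $x_{a,i}$ depend only on $i$ and on $a$ modulo
$N$, then $A$ is a finite module over its centre.
\end{enumerate}
\end{theorem}

The recursion often comes for free.

\begin{theorem}\label{thC}
Let $v$ be an $I$-structure, and let $\Gamma\subset\PP(V^*)$ be a closed subset
containing all the points $[p_{a,i}]$. Assume that, for all $a$ and $i\ne j$,
the line through $[p_{a,i}]$ and $[p_{a,j}]$ contains no third point of
$\Gamma(\bar k)$. Then $v$ is recursive.
\end{theorem}

For $k_cS$ we may take $\Gamma$ to be the $n$ coordinate points, and for $kS$
the $x_{a,i}$ are periodic \cite[\S4]{GV}. So \cite[Thm 1.4, Cor.~1.5]{GV} is
the case in which $\Gamma$ is as small as possible.

There is also an intrinsic choice of $\Gamma$. Put $R=\ker(V\otimes V\to A_2)$.
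By the \emph{point variety} of $A$ we mean the closed set of all $[p]$ such that
$p'\otimes p$ vanishes on $R$ for some $p'\ne0$. It contains $[p_{a,i}]$, because
the coefficient of $v(a+2e_i)$ in $x'xv(a)$ is $p_{a+e_i,i}(x')p_{a,i}(x)$.

\begin{corollary}\label{corD}
An algebra of $I$-type whose point variety has no three collinear points over
$\bar k$ is a noetherian, Auslander regular, Cohen-Macaulay domain.
\end{corollary}

The proof of Theorem \ref{thB} shows that $A$ becomes a skew polynomial ring
after a non-central extension of scalars. Let $F$ be a finite product of field
extensions of $k$. By a \emph{skew polynomial ring} over $F$ we mean a ring
$B=\bigoplus_{\alpha\in\NN^n}T^\alpha F$, free over $F$ on the monomials
$T^\alpha=T_1^{\alpha_1}\cdots T_n^{\alpha_n}$, in which
\begin{equation}\label{skew}
fT_i=T_i\sigma_i(f),\qquad T_iT_j=T_jT_i\,c_{ij}\qquad(f\in F).
\end{equation}
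Here the $\sigma_i$ are $k$-automorphisms of $F$, which necessarily commute,
and the $c_{ij}$ are units of $F$. We say that $A$ \emph{splits over $F$} if
there is a graded homomorphism $A\to B$ such that multiplication
$A\otimes_kF\to B$ is bijective. We prove that a recursive $I$-structure gives a
splitting, and that a splitting implies (1)--(4). No PI theory and no finite
fields are used for this. The map $A\to B$ is modelled on the bosonization of
Sklyanin algebras due to Odesskii and Feigin \cite{OF,Od}.

The same ideas control Hilbert functions. Put $k[u]=k[u_1,\dots,u_n]$.

\begin{theorem}\label{thE}
Let $A$ be of $I$-type.
\begin{enumerate}
\item For every graded one-sided ideal $L$ there are monomial ideals
$\mathfrak j_t\subset k[u]$ with $\dim L_d=\int_0^1\dim(\mathfrak j_t)_d\,dt$
for all $d$.
\item Assume that $A$ splits over a field. Then for every graded left ideal $L$
there is a monomial ideal $\mathfrak j\subset k[u]$ with the same Hilbert
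function, such that
\[
\dim\Tor^A_s(k,A/L)_d\le\dim\Tor_s^{k[u]}(k,k[u]/\mathfrak j)_d
\qquad\text{for all }s,d.
\]
Every $\mathfrak j$ occurs for some $L$, with equality throughout.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corF}
Let $A=Q_n(E,\eta)$ be the complex Sklyanin algebra on $n\ge3$ generators, with
$\eta\in E$ of infinite order. The Hilbert functions of graded left ideals of
$A$ are exactly those of graded ideals of $\CC[u]$. For each such function, the
largest possible graded Betti numbers are those of the lexicographic ideal.
\end{corollary}

The closest earlier result we know is \cite{DV}, which treats ideals of
projective dimension one when $n=3$.

One would like to have Theorem \ref{thB}(1)--(4) for every algebra of $I$-type.
We have not been able to prove or disprove this. By Corollary \ref{corD}, the
point variety of a counterexample would have a trisecant. Individual
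$I$-structures need not be recursive. On $\mathbb Q[u_1,u_2]$ any sequence of
rational numbers $\gamma_s$ gives the $I$-structure
$v(a)=u_2^{a_2}\prod_{s<a_1}(u_1+\gamma_su_2)$, and only countably many of
these are recursive.

\section{Proof of Theorem \ref{thA}}
In this section $v$ is any $I$-structure on $A$. By \eqref{itype} and induction,
$V^dv(a)$ is spanned by the $v(a+c)$ with $|c|=d$. Taking $a=0$ gives $V^d=A_d$.
Comparing dimensions, we find that $Av(a)$ is a free module on $v(a)$, with
$k$-basis $\{v(b)\mid b\ge a\}$. Hence for $b\ge a$ there is a unique $v(b,a)\in A$
with $v(b)=v(b,a)v(a)$, and
\[
v(c,b)v(b,a)=v(c,a),\qquad v(a+e_i,a)=x_{a,i}.
\]

For $a\in\NN^n$ and $m\ge1$ consider the complex $P(a,m)$ with terms
\[
P_s(a,m)=\bigoplus_{|J|=s}Av(a+me_J),
\]
whose differential is given by the inclusions, with the usual signs. The linear
map $v(b)\mapsto u^b$ identifies it with the Koszul complex of
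$u_1^m,\dots,u_n^m$ on $u^ak[u]$. So it is a minimal free resolution of
\[
E(a,m)=Av(a)\Big/\sum_iAv(a+me_i).
\]
For $m=1$ this module is a shift of $k$. We recover the result of \cite{TVdB}
that $A$ is Koszul of global dimension $n$. What we will use is that there is
one such resolution of $k$ for \emph{every} $a$.

We identify $\Hom_A(Av(b),A)$ with $A$ by evaluation at $v(b)$. The complex
$P^\vee(a)=\Hom_A(P(a,1),A)$ then has one copy of $A$ for each $J$. The component
of its differential from $J$ to $J\cup\{j\}$ is left multiplication by
$\pm x_{a+e_J,j}$.

\begin{lemma}\label{invec}
If $b\ge\one$ then $x_{b-e_1,1},\dots,x_{b-e_n,n}$ is a basis of $V$.
\end{lemma}
\begin{proof}
Let $W_b$ be the span of these elements. The complex $P^\vee(b-\one)$ shows that
$\Ext^n_A(k,A)$ is a shift of $A/W_bA$. Thus $W_b$ is the annihilator in $V$ of
the lowest degree part of $\Ext_A^n(k,A)$, and so it does not depend on $b$.
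Since $x_{\one,i}\in W_{\one+e_i}$, this common space contains the basis
$x_{\one,1},\dots,x_{\one,n}$.
\end{proof}

Consequently, for $\one\le c\le b$,
\begin{equation}\label{right}
v(b,c)V=\sum_i k\,v(b,c-e_i).
\end{equation}
Suppose that $d\le\min_ib_i$. By induction on $d$, the elements $v(b,c)$ with
$c\le b$ and $|b-c|=d$ span $A_d$. Their number is $\dim A_d$, so they form a
basis.

We now prove (1). A homogeneous component of $P^\vee(a)$ has the form
$\bigoplus_JA_{t+|J|}$ with $t\ge-n$. Its cohomology does not depend on $a$, so
we may assume that all $a_i\ge t+n$. The summand indexed by $J$ then has the basis
\[
v(a+e_J,c),\qquad c\le a+e_J,\quad |c|=|a|-t.
\]
The differential sends $v(a+e_J,c)$ to
$\sum_{j\notin J}\pm v(a+e_J+e_j,c)$. So the complex is a direct sum of
subcomplexes indexed by $c\le a+\one$. The subcomplex for $c$ has one basis
vector for each $J$ containing $J(c)=\{j\mid c_j=a_j+1\}$. It is a tensor product
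of $n-|J(c)|$ copies of the exact complex $k\xrightarrow{\sim}k$. Hence it is
exact unless $c=a+\one$. That case occurs only for $t=-n$, and it contributes one
copy of $k$ to $\Ext^n_A(k,A)$. This proves (1).

For (2), put $w_m(c)=v(m\one,m\one-c)$ for $|c|\le m$. These elements form a
basis of $A_{\le m}$. By \eqref{right} we have $w_m(c)V=\sum_ikw_m(c+e_i)$ for
$|c|<m$. Let $K$ be the ultrapower of $k$ along a non-principal ultrafilter on
the indices $m$; if $k$ is finite then $K=k$. The ultrapower of $A_d$ is
$A_d\otimes K$. The classes of the sequences $(w_m(c))_m$ form an $I$-structure
on the opposite algebra of $A\otimes K$. Theorem \ref{thA} is proved.

We also need the counterpart of Lemma \ref{invec} for linear forms.

\begin{lemma}\label{inform}
If $b\ge\one$ then $p_{b-e_1,1},\dots,p_{b-e_n,n}$ is a basis of $V^*$.
\end{lemma}
\begin{proof}
We have just seen that $P^\vee(0)$ is a free resolution of the right module $k$.
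Its leftmost map is $f\mapsto(\pm x_{0,j}f)_j$. Therefore
$\Tor^A_n(k,E)\cong\{z\in E\mid Vz=0\}$ for every left module $E$.

Take $E=E(b-\one,2)$, with basis $\{v(c)\mid b-\one\le c\le b\}$. The resolution
$P(b-\one,2)$ gives $\dim\Tor_n^A(k,E)=1$. So the only elements of $E$ killed by
$V$ are the multiples of $v(b)$. In $E$ we have
$xv(b-e_i)=p_{b-e_i,i}(x)v(b)$. A relation $\sum_i\gamma_ip_{b-e_i,i}=0$ thus
says that $V$ kills $\sum_i\gamma_iv(b-e_i)$, and all $\gamma_i$ are zero.
\end{proof}

\section{Split algebras}
In this section $A\to B$ is a splitting over $F$. We regard $A$ as a subring of
$B$ and write $x=\sum_iT_iq_i(x)$ for $x\in V$. Let $x_1,\dots,x_n$ be a basis of
$V$. Since $VF=B_1$, the matrix $(q_i(x_l))$ is invertible. We write
$\sigma^a=\sigma_1^{a_1}\cdots\sigma_n^{a_n}$.

\begin{lemma}\label{twosided}
For every field factor $K$ of $F$, the $K$-algebra $A\otimes K$ is of $I$-type.
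Multiplication $F\otimes_kA\to B$ is bijective.
\end{lemma}
\begin{proof}
Write $K=Fe$ with $e$ a primitive idempotent. Multiplication $A\otimes K\to Be$
is bijective, left $A$-linear and right $K$-linear. Let $v(a)$ correspond to
$T^ae$. We have
\[
xT^ae=\sum_iT_iT^a\,\sigma^a(q_i(x))\,e .
\]
So $v$ is an $I$-structure, and $p_{a,i}$ is a non-zero multiple of the form
$x\mapsto\sigma^a(q_i(x))e$.

Apply Lemma \ref{inform} with $b=\one$, for every $e$. It shows that the matrix
$(\sigma^{\one-e_i}(q_i(x_l)))$ is invertible over $F$. Hence so is
$(\sigma_i^{-1}(q_i(x_l)))$. As $x_l=\sum_i\sigma_i^{-1}(q_i(x_l))T_i$, we get
$FV=B_1=VF$, and thus $FA_d=B_d$. Finally, a surjection between free $F$-modules
of the same finite rank is bijective.
\end{proof}

So $B$ is free as a left and as a right $A$-module, and the opposite algebra of
$A$ is split as well.

The \emph{grade} of a finitely generated module $M$ over a noetherian ring
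$\Lambda$ is $j(M)=\inf\{i\mid\Ext^i_\Lambda(M,\Lambda)\ne0\}$. The Auslander
condition says that $j(N)\ge i$ for all submodules $N$ of
$\Ext^i_\Lambda(M,\Lambda)$, for all such left or right modules $M$. If the global
dimension is also finite, $\Lambda$ is \emph{Auslander regular}. The
Cohen-Macaulay property of $A$ says that $j(M)+\GK M=n$ for $M\ne0$. We use three
standard facts; see \cite[Thm 4.2]{Ek} for the first and \cite{Bj,Le} for the
others.
\begin{itemize}
\item[(i)] If $\Lambda$ is Auslander regular, so is $\Lambda[T;\tau]$ for any
automorphism $\tau$.
\item[(ii)] Over an Auslander regular ring, the grade of an extension of two
modules is the smaller of their grades.
\item[(iii)] Let $\Lambda$ have an ascending $\NN$-filtration with
$\operatorname{gr}\Lambda$ Auslander regular. Then $j(M)=j(\operatorname{gr}M)$
for every module $M$ with a good filtration.
\end{itemize}
The ring $B$ is obtained from $F$ by $n$ extensions as in (i). So it is noetherian
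and Auslander regular. For a finitely generated graded $B$-module $M$, put
\[
g(M)=\limsup_{d\to\infty}\ \log(\operatorname{length}_FM_{\le d})/\log d.
\]

\begin{lemma}\label{CM}
If $M\ne0$ is a finitely generated graded left $B$-module, then $j(M)+g(M)=n$.
\end{lemma}
\begin{proof}
Filter $B$ by the degree in $T_1$, so that $\operatorname{gr}B=B$. Filter $M$ by
means of finitely many homogeneous generators. Passing to $\operatorname{gr}M$
preserves $g$, and by (iii) it preserves $j$. Repeat this with $T_2,\dots,T_n$,
using generators that are homogeneous for all the gradings obtained so far. We may
thus assume that $M$ is also $\ZZ^n$-graded.

Consider the non-zero elements $z$, homogeneous for all these gradings, with $z=ez$
for some primitive idempotent $e\in F$. Choose one for which
$J=\{j\mid T_jz=0\}$ is maximal. A non-zero $T^\alpha z$ is again such an element,
and it is killed by the $T_j$ with $j\in J$. By maximality it is killed by no other
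$T_i$. Hence $T^\alpha z\ne0$ whenever $\alpha$ is supported outside $J$, and
\[
Bz\cong\bigl(B/(T_j\mid j\in J)\bigr)e.
\]
So $g(Bz)=n-|J|$. The $T_j$ form a regular sequence of normal elements. Therefore
$\Ext^i_B(Bz,B)=0$ for $i\ne|J|$, and $j(Bz)=|J|$. Since $M$ is noetherian, it has
a finite filtration with factors of this kind. Now apply (ii).
\end{proof}

\begin{proposition}\label{splitgood}
A split algebra is a noetherian, Auslander regular, Cohen-Macaulay domain of global
dimension $n$.
\end{proposition}
\begin{proof}
By Lemma \ref{twosided}, $A$ has global dimension $n$ and Hilbert series
$(1-t)^{-n}$, since both can be checked after a field extension. By symmetry it is
enough to treat left modules.

For a left ideal $L$ we have $BL=F\otimes L$. So $L\mapsto BL$ preserves strict
inclusions, and $A$ is noetherian.

Let $M$ be a finitely generated left $A$-module. As $B$ is free over $A$ on both
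sides,
\[
\Ext^i_B(B\otimes_AM,B)\cong\Ext_A^i(M,A)\otimes_AB ,
\]
and $j(M)=j(B\otimes_AM)$. The same holds for right modules. If
$N\subset\Ext^i_A(M,A)$ then $N\otimes_AB\subset\Ext^i_B(B\otimes_AM,B)$. Hence
$j(N)=j(N\otimes_AB)\ge i$, which is the Auslander condition.

If $M\ne0$ is graded then $B\otimes_AM=F\otimes M$, so $g(B\otimes_AM)=\GK M$.
Lemma \ref{CM} gives $j(M)+\GK M=n$. For ungraded $M$ the same equality follows
from (iii), applied to the filtration of $A$ by degree.

A finitely generated graded module has a finite free resolution. So its Hilbert
series is $h(t)/(1-t)^n$ with $h\in\ZZ[t^{\pm1}]$. The integer $h(1)$ is additive
on exact sequences and equals $1$ for $A$. A non-zero graded left ideal has grade
$0$, hence dimension $n$, hence $h(1)\ge1$. Let $f\ne0$ be homogeneous, with left
annihilator $L$. The sequence $0\to L\to A\to Af\to0$ now forces $L=0$. Thus $A$
is a domain.
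\end{proof}

\section{Proof of Theorem \ref{thB}}
Let $v$ be recursive. We construct a splitting of $A$, first over a ring of
functions and then over a product of fields.

For a function $f:\NN^n\to k$ put $(\sigma_if)(a)=f(a+e_i)$. Let $f^\dagger$ be the
function equal to $1/f$ where $f\ne0$, and to $0$ elsewhere. Let $C_0$ be the
$k$-algebra generated by the $m$ coordinates of $y:a\mapsto y_a$. Let $C$ be the
smallest algebra of functions that contains $C_0$ and is stable under $\dagger$ and
the $\sigma_i$.

Since $f=f^2f^\dagger$, every prime ideal of $C$ is maximal. If $f_1,\dots,f_r\in C$
have no common zero, then $\prod_l(1-f_lf_l^\dagger)=0$, so they generate the unit
ideal of $C$.

Write $p_{a,i}=\lambda_{a,i}q_{a,i}$. Define operators on the vector space $A$ by
\[
f\cdot v(a)=f(a)v(a),\qquad T_i\cdot v(a)=\lambda_{a,i}v(a+e_i).
\]
They satisfy \eqref{skew} for certain nowhere vanishing functions $c_{ij}$. By
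\eqref{action}, left multiplication by $x\in V$ is the operator $\sum_iT_iq_i(x)$,
where $q_i(x)\in C$ is the function $a\mapsto q_{a,i}(x)$.

\begin{lemma}\label{overC}
The $c_{ij}$ are units of $C$. Hence $B_C=\bigoplus_\alpha T^\alpha C$ is a ring
containing $A$. Multiplication $A\otimes C\to B_C$ is bijective.
\end{lemma}
\begin{proof}
For $r=\sum_sz_s\otimes z'_s\in R$ put
\[
g_{ij}(r)=\sum_s\sigma_j(q_i(z_s))\,q_j(z'_s)\in C.
\]
The relation $\sum_sz_sz_s'=0$ reads $\sum_{i,j}T_iT_jg_{ij}(r)=0$. Therefore
$c_{ij}g_{ij}(r)=-g_{ji}(r)$ for $i\ne j$. For any $a$, the tensor
\[
r=x_{a+e_j,i}\otimes x_{a,j}-x_{a+e_i,j}\otimes x_{a,i}
\]
lies in $R$, and $g_{ij}(r)(a)=(\lambda_{a+e_j,i}\lambda_{a,j})^{-1}\ne0$. So as $r$
runs through a basis of $R$, the functions $g_{ij}(r)$ have no common zero. They
generate the unit ideal, and hence $c_{ij}\in C$. Its inverse is $c_{ij}^\dagger$.

The determinant of $(q_i(x_l))$ vanishes nowhere, so it is a unit of $C$. Thus
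$VC=\bigoplus_iT_iC\supset CV$, and $A_dC=(B_C)_d$ for all $d$. Both $A_d\otimes C$
and $(B_C)_d$ are free $C$-modules of the same finite rank.
\end{proof}

The recursion is used only in the next lemma.

\begin{lemma}\label{fields}
There is a finite product of fields $F$, with commuting $k$-automorphisms
$\sigma_1,\dots,\sigma_n$, and a $k$-algebra map $C\to F$ that commutes with the
$\sigma_i$.
\end{lemma}
\begin{proof}
We first show that a $k$-algebra map $\psi$ from $C$ to an algebraically closed
field $\Omega$ is determined by its restriction to $C_0$. The identities
$f=f^2f^\dagger$ and $f^\dagger=f(f^\dagger)^2$ show that $\psi$ commutes with
$\dagger$. So it suffices to determine the points $\psi(\sigma^ay)\in\Omega^m$.

The characteristic function of $\Phi_i$ is a polynomial in expressions
$hh^\dagger$, with $h$ a polynomial over $k$. By (b), its value at
$(\sigma^ay,\sigma^{a+e_i}y)$ is $1\in C$. Applying $\psi$ gives
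\[
(\psi(\sigma^ay),\psi(\sigma^{a+e_i}y))\in\Phi_i(\Omega).
\]
By the Nullstellensatz, (c) also holds over $\Omega$. The claim follows by
induction on $|a|$.

Taking $\Omega$ large, we obtain two consequences. A prime $\mathfrak p$ of $C$ is
determined by $\mathfrak p\cap C_0$. Moreover $C/\mathfrak p$ is algebraic over the
fraction field of $C_0/(\mathfrak p\cap C_0)$. Let $\delta(\mathfrak p)$ be the
transcendence degree of $C/\mathfrak p$ over $k$.

Let $\mathfrak a$ be the proper ideal of all $f\in C$ with $\sigma^af=0$ for some
$a$. Put $\bar C_0=C_0/(\mathfrak a\cap C_0)$ and $\delta=\dim\bar C_0$. Every prime
$\mathfrak p\supset\mathfrak a$ has $\delta(\mathfrak p)\le\delta$. Let $X$ be the
set of those with equality. They contract to distinct minimal primes of the
finitely generated algebra $\bar C_0$, so $X$ is finite. Under an injective ring
map every minimal prime is a contraction. Applied to
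$\bar C_0\subset C/\mathfrak a$, this shows that $X$ is not empty.

Each $\sigma_i$ is injective on $C/\mathfrak a$, and all primes of this ring are
minimal. So any $\mathfrak q\in X$ equals $\sigma_i^{-1}(\mathfrak p)$ for some prime
$\mathfrak p\supset\mathfrak a$. Then $C/\mathfrak q$ embeds in $C/\mathfrak p$, which
forces $\mathfrak p\in X$. As $X$ is finite,
$\mathfrak p\mapsto\sigma_i^{-1}(\mathfrak p)$ is a permutation of $X$.

Hence the $\sigma_i$ induce commuting injective endomorphisms of
\[
F'=C\Big/\bigcap_{\mathfrak p\in X}\mathfrak p=\prod_{\mathfrak p\in X}C/\mathfrak p .
\]
These necessarily permute the primitive idempotents. Let $F$ be the direct limit of
$F'\to F'\to\cdots$, where every map is $\sigma_1\cdots\sigma_n$. It is a product of
$|X|$ fields, and the $\sigma_i$ act on it bijectively.
\end{proof}

The product in $B_C$ has the form
\[
T^\alpha f\cdot T^\beta f'=T^{\alpha+\beta}c(\alpha,\beta)\sigma^\beta(f)f',
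\]
where $c$ is a $2$-cocycle with values in the units of $C$. The image of $c$ under
$C\to F$ defines a skew polynomial ring $B=B_C\otimes_CF$ and a ring map $B_C\to B$.
By Lemma \ref{overC}, $A\otimes F\to B$ is bijective. So $A$ splits, and Proposition
\ref{splitgood} gives (1)--(4).

Under the hypothesis of (5), the operators $Z_i:v(a)\mapsto v(a+Ne_i)$ commute with
left multiplication by $A$. They make $A$ a free $k[Z_1,\dots,Z_n]$-module of rank
$N^n$. Hence $A$ embeds in a matrix ring over a commutative ring, and is PI. A
noetherian connected graded PI algebra of finite global dimension is a maximal order
\cite{SZ}. It therefore equals its trace ring, which is finite over its centre
\cite[\S13.9]{MR}. Theorem \ref{thB} is proved.

\section{Proof of Theorem \ref{thC}}
We take $y_a=(q_{a,1},\dots,q_{a,n})$ and work with points over $\bar k$. Consider
pairs $(q,q')$ of bases of $V^*\otimes\bar k$ in which every vector has first
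non-zero coordinate $1$. Let $(x_j)$ and $(x_j')$ be their dual bases. Let $\Psi_i$
be the set of those pairs for which
\[
[q'_j]\in\Gamma\quad\text{and}\quad x'_jx_i\in(V\otimes\bar k)x_j
\qquad\text{for all }j\ne i.
\]
This set is constructible and defined over $k$. It contains $(y_a,y_{a+e_i})$,
because $x_{a+e_i,j}x_{a,i}=x_{a+e_j,i}x_{a,j}$.

Suppose that $(y_a,q')\in\Psi_i$, and put $b=a+e_i$. Multiply the second condition on
the right by $v(a)$. For $j\ne i$ we find
\[
x'_jv(b)\in\bigl(Vv(a+e_i)\cap Vv(a+e_j)\bigr)\otimes\bar k=\bar k\,v(b+e_j).
\]
So $x'_j$ is proportional to $x_{b,j}$ for all $j\ne i$. The form $q_i'$ vanishes on
these vectors, and hence $q'_i=q_{b,i}$. For $j\ne i$, the form $q'_j$ vanishes on
$x_{b,l}$ for all $l\ne i,j$. So $[q'_j]$ lies on the line through $[p_{b,i}]$ and
$[p_{b,j}]$. It belongs to $\Gamma$ and differs from $[q'_i]$, so $q'_j=q_{b,j}$.
Thus $q'=y_b$.

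Let $\Phi_i$ be the set of $(q,q')\in\Psi_i$ such that the fibre of $\Psi_i$ over $q$
is a single point. It is constructible by Chevalley's theorem. We have just shown that
it satisfies (b), and it satisfies (c) by definition. Theorem \ref{thC} is proved.

\section{Proof of Theorem \ref{thE}}
We fix a monomial order on $\NN^n$ and use leading terms, as in the commutative case.
The averaging in (1) is in the spirit of \cite{Ba}.

To prove (1) we may assume, by Theorem \ref{thA}(2), that $L$ is a right ideal. Let
$\Sigma_a\subset a+\NN^n$ be the set of leading exponents, in the basis $v$, of the
non-zero homogeneous elements of $Lv(a)$. It has $\dim L_d$ elements of degree
$|a|+d$. Since $Lv(a+e_i)=Lx_{a,i}v(a)\subset Lv(a)$, we have
$\Sigma_{a+e_i}\subset\Sigma_a$.

Let $\mu$ be a translation invariant, finitely additive probability measure on
$\NN^n$. Put $\rho(\alpha)=\mu\{a\mid a+\alpha\in\Sigma_a\}$. Then
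$\dim L_d=\sum_{|\alpha|=d}\rho(\alpha)$, and
\[
\rho(\alpha)=\mu\{a\mid a+e_i+\alpha\in\Sigma_{a+e_i}\}\le\rho(\alpha+e_i).
\]
So the monomials $u^\alpha$ with $\rho(\alpha)>t$ span an ideal $\mathfrak j_t$, and
(1) follows.

For (2), let $A\to B$ be a splitting over a field $F$, and put $N=BL=F\otimes L$. The
leading exponents of the non-zero homogeneous elements of $N$, in the basis
$(T^\alpha)$, form a set $\Sigma$. Left multiplication by $T_i$ shows that
$\Sigma+e_i\subset\Sigma$. Let $\mathfrak j$ be the corresponding monomial ideal. Since
$F$ is a field, $\dim\mathfrak j_d=\dim_FN_d=\dim L_d$.

As in \S2, the modules $\bigoplus_{|J|=s}T^{e_J}B$ with the signed inclusions form a
free resolution of the right $B$-module $F=B/B_{>0}$. Hence
\[
F\otimes\Tor^A_s(k,A/L)\cong\Tor_s^B(F,B/N)
\]
is the homology of the complex of left $F$-spaces
$\bigoplus_{|J|=s}T^{e_J}B/T^{e_J}N$. Filter this complex by leading exponents. The
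filtration is finite in each degree, and the leading exponents of $T^{e_J}N$ are
$e_J+\Sigma$. So the associated graded complex is the Koszul complex of
$k[u]/\mathfrak j$, tensored with $F$. This proves the inequality.

Conversely, let $\mathfrak j$ be generated by $u^{b_1},\dots,u^{b_r}$, and put
$L=\sum_lAv(b_l)$. For $H\subset\{1,\dots,r\}$ let $b_H$ be the coordinatewise maximum
of the $b_l$ with $l\in H$. Under $v(b)\mapsto u^b$, the complex
$\bigoplus_{|H|=s}Av(b_H)$ becomes the Taylor resolution of $k[u]/\mathfrak j$. So it is
a free resolution of $A/L$. Tensoring with $k$ kills exactly the proper inclusions, in
both complexes. The Hilbert functions and the Betti numbers therefore agree. Theorem
\ref{thE} is proved.

\begin{proof}[Proof of Corollary \ref{corF}]
We quote the following from \cite[\S\S2.1--2.3]{Od}. The algebra $A$ has Hilbert series
$(1-t)^{-n}$ and is generated by an $n$-dimensional space $V$ of theta functions of one
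variable. Let $F$ be the field of meromorphic functions of $z_1,\dots,z_n$. Let $B$ be
the skew polynomial ring over $F$ with commuting $T_i$ and
\[
T_if(z_1,\dots,z_n)=f(z_1-2\eta,\dots,z_i+(n-2)\eta,\dots,z_n-2\eta)\,T_i .
\]
There is a homomorphism $A\to B$ which is given on $V$ by
\[
x\mapsto\sum_i\frac{x(z_i)}{\prod_{j\ne i}\theta(z_i-z_j)}\,T_i ,
\]
where $\theta$ is a theta function of order one.

If $x_1,\dots,x_n$ is a basis of $V$, then $\det(x_l(z_i))$ is not identically zero.
Hence $FV=B_1$. So $F\otimes A\to B$ is surjective, and it is bijective by a dimension
count. By Lemma \ref{twosided}, applied to the opposite rings, $A$ splits over $F$. By
the same lemma $A\otimes F$ has an $I$-structure. Evaluating it at a point of $\CC^n$
outside countably many analytic hypersurfaces gives an $I$-structure on $A$.

Theorem \ref{thE}(2) now applies. It remains to recall the theorems of Macaulay and of
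Bigatti, Hulett and Pardue (see \cite{Pa}). Every graded ideal of $\CC[u]$ has the
Hilbert function of a lexicographic ideal, and its graded Betti numbers are at most
those of that ideal.
\end{proof}

\end{document}
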